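\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Gam}{\operatorname{Gamma}}
\newcommand{\weak}{\stackrel{\mathcal{D}}{\longrightarrow}}

\title{A short proof of the central limit theorem for\\
random moment sequences on unbounded moment spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Dette--Nagel central limit theorem for random
moments of measures on the half line and on the real line. By orthogonality,
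the integral of the $j$th Chebyshev polynomial equals the centered $j$th
recursion coefficient up to terms of second order. This one observation covers
both moment spaces. The Marchenko--Pastur and semicircle moments and the
explicit normalizing matrices then come from the binomial theorem.
\end{abstract}

\section{Introduction}

Let $T$ be $[0,\infty)$ or $\R$, and let $\mathcal P(T)$ consist of the
probability measures on $T$ all of whose moments
\[
m_i(\mu)=\int x^i\,d\mu(x),\qquad i=0,1,2,\ldots,
\]
are finite. We write $\bm_n(\mu)=(m_1(\mu),\ldots,m_n(\mu))^T$. The $n$th
moment space is the convex set $\M_n(T)=\{\bm_n(\mu)\mid\mu\in\mathcal P(T)\}$.

The probabilistic study of moment spaces began with Chang, Kemperman and Studden
(1993), who found Gaussian fluctuations for the first $k$ coordinates of a
uniform point of $\M_n([0,1])$. Dette and Nagel (2012) constructed distributions
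on $\M_n([0,\infty))$ and $\M_{2n-1}(\R)$ and obtained the corresponding central
limit theorem, with explicit triangular normalizing matrices $C$ and $D$ (their
Theorems 3.4 and 3.6). They pass to independent coordinates and apply the delta
method, so the work lies in differentiating the moments with respect to these
coordinates. On the half line they start from a two-index recursion of Skibinsky
(1968), identify the center by counting lattice paths, differentiate the
recursion, and solve the resulting inhomogeneous recursion by induction with the
help of generalized Catalan numbers. The proof for the real line is omitted.
Dette, Tomecki and Venker (2018) extended the theorem to a larger class of
densities, with a covariance expressed through the same derivative. Trinh (2016)
applied the delta method to random Jacobi matrices and, for the classical beta
ensembles, identified the variance by comparing spectral and empirical measures.

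The aim of this note is to remove the combinatorial computation. Let $P_r$ be
the monic orthogonal polynomials of $\mu$, and let $U_r$ be those of the
semicircle law. The idea is visible in Pythagoras' theorem,
\[
\int U_r^2\,d\mu=\int P_r^2\,d\mu+\int(U_r-P_r)^2\,d\mu .
\]
The first term on the right is a product of recursion coefficients, the second
is of second order near the semicircle law, and $U_r^2-U_{r-1}^2=U_{2r}$. Thus
$\int U_{2r}\,d\mu$ is, to first order, a single centered recursion coefficient.
This is all that the half line requires, and the real line needs only the same
identity for $U_rU_{r+1}$.

Two earlier observations are close to this argument. Nagel (2013), following an
idea of Chang, Kemperman and Studden (1993), showed that the rows of $C^{-1}$ and
$D^{-1}$ contain the coefficients of the orthonormal polynomials of the limit
law. He deduced this from the formulas of Dette and Nagel and a further path
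count, whereas here these polynomials are the starting point. In numerical
analysis, Fischer (1996) expressed the derivatives of recursion coefficients with
respect to modified moments through products of orthogonal polynomials; see also
Gautschi (2004), Section 2.1.6. The linear term in Lemma~\ref{key} is a special
case of those formulas. Our contribution is the short direct route to the limit
theorem, and none of these results is used below.

Section~\ref{sec2} recalls the distributions and their independent coordinates.
This part is common to the original proof and ours, and we derive it from
textbook facts to keep the note self-contained. The new proof is in
Section~\ref{sec3}. On the real line a factor $2$ in the parameters of the
published statement has to be corrected; Remark~\ref{factor} explains this and
also treats the parameters as printed.

\section{Coordinates and distributions on unbounded moment spaces}\label{sec2}

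The interior of $\M_n(T)$ consists exactly of the moment vectors of measures
with infinite support. Indeed, a supporting hyperplane at $\bm_n(\mu)$ gives a
nonzero polynomial $q\ge0$ on $T$ with $\int q\,d\mu=0$, which forces finite
support. Conversely, an interior point is a proper convex combination of the
moment vector of a fixed measure with infinite support and some point of
$\M_n(T)$.

Let $\mu\in\mathcal P(\R)$ have infinite support. We use three classical facts;
see Chihara (1978), Chapters I and II.
\begin{itemize}
\item[(i)] The monic orthogonal polynomials of $\mu$ satisfy
\begin{equation}\label{rec}
xP_r=P_{r+1}+b_{r+1}P_r+a_rP_{r-1},\qquad P_{-1}=0,\quad P_0=1,
\end{equation}
with $b_r\in\R$ and $a_r>0$ for $r\geq1$. If $\mu$ is symmetric, then all $b_r$
vanish and $P_r$ has the parity of $r$.
\item[(ii)] (Favard's theorem.) Any sequences $b_r\in\R$, $a_r>0$ arise from
such a measure, which can be chosen symmetric if all $b_r$ vanish.
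\item[(iii)] (Gauss quadrature.) For $r\ge1$ there is a probability measure on
the zeros of $P_r$ with the same moments as $\mu$ up to order $2r-1$.
\end{itemize}
Put $(y_1,y_2,y_3,y_4,\ldots)=(b_1,a_1,b_2,a_2,\ldots)$. By (\ref{rec}), the
coefficients of $P_r$ are polynomials in $y_1,\ldots,y_{2r-1}$. For $j\ge0$
define
\[
W_j=\int x^sP_r\,d\mu,\qquad r=\lfloor j/2\rfloor,\quad s=\lceil j/2\rceil .
\]
These integrals have the well-known values
\begin{equation}\label{wall}
W_{2r}=a_1\cdots a_r,\qquad W_{2r+1}=a_1\cdots a_r\,(b_1+\cdots+b_{r+1}).
\end{equation}
For the first, integrate (\ref{rec}) against $x^{r-1}$ to get
$W_{2r}=a_rW_{2r-2}$. For the second, integrate
$P_{r+1}=x^{r+1}-(b_1+\cdots+b_{r+1})x^r+\cdots$ against $P_r$.

The difference $W_j-m_j$ is a linear combination of $m_0,\ldots,m_{j-1}$, with
the lower coefficients of $P_r$ as weights. Hence (\ref{wall}) gives recursively
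\begin{equation}\label{tri}
m_j=a_1\cdots a_{\lfloor(j-1)/2\rfloor}\;y_j
+\text{a polynomial in }y_1,\ldots,y_{j-1}.
\end{equation}
By (ii) and this triangular form, $(b_1,a_1,\ldots,a_{n-1},b_n)$ are coordinates
on $\Int\M_{2n-1}(\R)$ with range $(\R\times(0,\infty))^{n-1}\times\R$.

For $\mu\in\mathcal P([0,\infty))$ with infinite support, let $m_i^-$ be the
least $i$th moment of a measure in $\mathcal P([0,\infty))$ that shares the
moments of order less than $i$ with $\mu$. With $m_0^-=0$, the coordinates on
the half line are defined by
\[
z_i=\frac{m_i-m_i^-}{m_{i-1}-m_{i-1}^-},\qquad i\ge1.
\]
Let $\tilde\mu$ be the symmetric measure whose image under $x\mapsto x^2$ is
$\mu$. Then
\begin{equation}\label{sym}
m_i(\mu)=m_{2i}(\tilde\mu),\qquad b_i(\tilde\mu)=0,\qquad a_i(\tilde\mu)=z_i .
\end{equation}
To check the last relation, which is also classical, write $P_i(x)^2=q(x^2)$ for
the $i$th orthogonal polynomial of $\tilde\mu$. The polynomial $q$ is monic of
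degree $i$ and nonnegative on $[0,\infty)$. If $\nu\in\mathcal P([0,\infty))$
shares the moments of order less than $i$ with $\mu$, then
\[
m_i(\mu)-m_i(\nu)=\int q\,d\mu-\int q\,d\nu\le\int q\,d\mu
=a_1(\tilde\mu)\cdots a_i(\tilde\mu).
\]
Equality holds when $\nu$ is the image under $x\mapsto x^2$ of the measure in
(iii). So $m_i-m_i^-=a_1(\tilde\mu)\cdots a_i(\tilde\mu)$, and (\ref{sym})
follows. By (ii), (\ref{tri}) and (\ref{sym}), $(z_1,\ldots,z_n)$ are coordinates
on $\Int\M_n([0,\infty))$ with range $(0,\infty)^n$.

For parameters $\gamma_i>-1$ and $\delta_i>0$, the distributions of Dette and
Nagel (2012) have the Lebesgue densities
\begin{align*}
g_n^{(\gamma,\delta)}&\propto\prod_{i=1}^n z_i^{\gamma_i}e^{-\delta_iz_i}
&&\text{on }\Int\M_n([0,\infty)),\\
h_{2n-1}^{(\gamma,\delta)}&\propto\prod_{i=1}^n e^{-\delta_{2i-1}b_i^2}
\prod_{i=1}^{n-1}a_i^{\gamma_i}e^{-\delta_{2i}a_i}
&&\text{on }\Int\M_{2n-1}(\R).
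\end{align*}
The next lemma restates their Theorems 2.3 and 2.5. Here $\Gam(\alpha,\lambda)$
has density proportional to $x^{\alpha-1}e^{-\lambda x}$ on $(0,\infty)$.

\begin{lem}\label{law}
Under either density the coordinates are independent. Under
$g_n^{(\gamma,\delta)}$ we have $z_i\sim\Gam(\gamma_i+n-i+1,\delta_i)$, and under
$h_{2n-1}^{(\gamma,\delta)}$ we have
\[
b_i\sim\N\Bigl(0,\frac1{2\delta_{2i-1}}\Bigr),\qquad
a_i\sim\Gam(\gamma_i+2n-2i,\delta_{2i}).
\]
\end{lem}

\begin{proof}
By (\ref{tri}) and (\ref{sym}), the maps from coordinates to moments are
triangular, with Jacobian determinants $\prod_{i=1}^nz_i^{n-i}$ and
$\prod_{i=1}^{n-1}a_i^{2n-2i-1}$, respectively. Multiplying the densities by
these factors gives the stated product laws.
\end{proof}

\section{Asymptotic normality of random moments}\label{sec3}

The limits will be the Marchenko--Pastur law and the semicircle law,
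\[
d\eta(x)=\frac{\sqrt{x(4-x)}}{2\pi x}\,dx\ \text{ on }(0,4),\qquad
d\rho(x)=\frac{\sqrt{4-x^2}}{2\pi}\,dx\ \text{ on }(-2,2).
\]
Note that $\tilde\eta=\rho$. Define the monic Chebyshev polynomials by
$U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$ for $j\ge-1$. They are
orthonormal for $\rho$, because $d\rho=\frac2\pi\sin^2\theta\,d\theta$ on
$(0,\pi)$. They satisfy (\ref{rec}) with all $b_r=0$ and $a_r=1$, and the product
formula for sines gives
\begin{equation}\label{prod}
U_{r+s}=U_rU_s-U_{r-1}U_{s-1},\qquad r,s\ge0.
\end{equation}
We measure the deviation of $\mu$ from $\rho$ by
\[
(\eps_1,\eps_2,\eps_3,\eps_4,\ldots)=(b_1,\,a_1-1,\,b_2,\,a_2-1,\ldots),
\]
and call a polynomial \emph{of second order} if it has no constant and no linear
terms. The following lemma is the core of the proof.

\begin{lem}\label{key}
For each $j\ge1$ there is a polynomial $Q_j$ of second order such that, for all
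$\mu\in\mathcal P(\R)$ with infinite support,
\[
\int U_j\,d\mu=\eps_j+Q_j(\eps_1,\ldots,\eps_j).
\]
\end{lem}

\begin{proof}
For $j\geq0$ let $r=\lfloor j/2\rfloor$ and $s=\lceil j/2\rceil$, and integrate
\[
U_rU_s=P_rU_s+(U_r-P_r)P_s+(U_r-P_r)(U_s-P_s).
\]
The first term gives $W_j$, since $\deg(U_s-x^s)\le s-2<r$. The second gives
$0$, since $\deg(U_r-P_r)<s$. Thus
\[
\int U_rU_s\,d\mu=W_j+R_j,\qquad R_j=\int(U_r-P_r)(U_s-P_s)\,d\mu .
\]
The coefficients of $U_r-P_r$ and of $U_s-P_s$ are polynomials in
$\eps_1,\ldots,\eps_j$ that vanish at the origin, and the moments occurring in
$R_j$ are polynomials in these variables by (\ref{tri}). So $R_j$ is of second
order. With $W_{-1}=R_{-1}=0$, formula (\ref{prod}) yields for $j\ge1$
\[
\int U_j\,d\mu=(W_j-W_{j-2})+(R_j-R_{j-2}).
\]
Finally, by (\ref{wall}) we have $W_1-W_{-1}=b_1$ and, for $r\ge1$,
\begin{align*}
W_{2r}-W_{2r-2}&=a_1\cdots a_{r-1}\,(a_r-1),\\
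W_{2r+1}-W_{2r-1}&=a_1\cdots a_r\,b_{r+1}
+a_1\cdots a_{r-1}\,(a_r-1)(b_1+\cdots+b_r).
\end{align*}
In each case $W_j-W_{j-2}$ is $\eps_j$ plus a polynomial of second order.
\end{proof}

To return to ordinary moments, put $x=w+w^{-1}$, so that
$(w-w^{-1})U_j(x)=w^{j+1}-w^{-j-1}$. The Laurent polynomial
$(w-w^{-1})(w+w^{-1})^i$ changes sign under $w\mapsto w^{-1}$. Reading off its
coefficient of $w^{j+1}$ from the binomial theorem gives
\begin{equation}\label{binom}
x^i=\sum_{j=0}^id_{i,j}\,U_j(x),\qquad
d_{i,j}=\binom{i}{\frac{i-j}2}-\binom{i}{\frac{i-j}2-1},
\end{equation}
where $\binom i{-1}=0$, and $d_{i,j}=0$ if $i+j$ is odd or $j>i$. Integration
against $\rho$ shows that $d_{i,0}=m_i(\rho)$. In particular
$m_i(\eta)=d_{2i,0}$ is the $i$th Catalan number. For fixed $k$ let
\[
D=(d_{i,j})_{i,j=1}^k,\qquad C=(c_{i,j})_{i,j=1}^k,\qquad
c_{i,j}=d_{2i,2j}=\binom{2i}{i-j}-\binom{2i}{i-j-1}\quad(j\le i),
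\]
with $c_{i,j}=0$ for $j>i$. These are the matrices of Dette and Nagel. Both are
lower triangular with unit diagonal.

Integrating (\ref{binom}) against $\mu$ and using Lemma~\ref{key}, we obtain
\begin{equation}\label{line}
D^{-1}\bigl(\bm_k(\mu)-\bm_k(\rho)\bigr)
=\Bigl(\int U_j\,d\mu\Bigr)_{j=1}^k=\eps+Q(\eps),
\end{equation}
where $\eps=(\eps_1,\ldots,\eps_k)^T$ and $Q=(Q_1,\ldots,Q_k)^T$. For $\mu$ on
$[0,\infty)$ we integrate the even powers against $\tilde\mu$ instead, and
(\ref{sym}) gives
\begin{equation}\label{half}
C^{-1}\bigl(\bm_k(\mu)-\bm_k(\eta)\bigr)
=\Bigl(\int U_{2j}\,d\tilde\mu\Bigr)_{j=1}^k
=(\bz-\mathbf 1)+\tilde Q(\bz-\mathbf 1),
\end{equation}
where $\bz-\mathbf 1=(z_1-1,\ldots,z_k-1)^T$ and
$\tilde Q_j(u)=Q_{2j}(0,u_1,\ldots,0,u_j)$ is again of second order. These
identities hold at every interior point of the moment spaces, and therefore
almost surely for the random moment vectors.

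The only limit theorem we need is the one for the gamma distribution: if
$G\sim\Gam(\alpha,\lambda)$, where $\lambda\to\infty$ and $\alpha-\lambda$ stays
bounded, then
\begin{equation}\label{gamma}
\sqrt\lambda\,(G-1)\weak\N(0,1).
\end{equation}
Indeed, the logarithm of the moment generating function of the left side is
$-t\sqrt\lambda-\alpha\log(1-t/\sqrt\lambda)$, which tends to $t^2/2$. In the
two theorems below, $k$ is fixed, $n\to\infty$, the $\gamma_i>-1$ do not depend
on $n$, and $\bm_k^{(n)}$ denotes the first $k$ components of the random moment
vector.

\begin{theorem}\label{thmhalf}
Let the random vector in $\M_n([0,\infty))$ have density $g_n^{(\gamma,\delta)}$
with $\delta_1=\cdots=\delta_k=n$. Then
\[
\sqrt n\,C^{-1}\bigl(\bm_k^{(n)}-\bm_k(\eta)\bigr)\weak\N_k(0,I_k).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{law} and (\ref{gamma}),
$\sqrt n(\bz-\mathbf 1)\weak\N_k(0,I_k)$. Hence
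$\tilde Q(\bz-\mathbf 1)=O_P(1/n)$, and the claim follows from (\ref{half}) and
Slutsky's lemma.
\end{proof}

\begin{theorem}\label{thmline}
Let the random vector in $\M_{2n-1}(\R)$ have density
$h_{2n-1}^{(\gamma,\delta)}$ with $\delta_j=n$ for odd $j\le k$ and
$\delta_j=2n$ for even $j\le k$. Then
\[
\sqrt{2n}\,D^{-1}\bigl(\bm_k^{(n)}-\bm_k(\rho)\bigr)\weak\N_k(0,I_k).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{law}, the coordinates $y_1,\ldots,y_k$ are independent with
$b_i\sim\N(0,\frac1{2n})$ and $a_i\sim\Gam(\gamma_i+2n-2i,2n)$. So
$\sqrt{2n}\,\eps\weak\N_k(0,I_k)$ by (\ref{gamma}). Hence $Q(\eps)=O_P(1/n)$, and
the claim follows from (\ref{line}) and Slutsky's lemma.
\end{proof}

\begin{rem}\label{factor}
Theorems 3.5 and 3.6 of Dette and Nagel (2012) are printed with $\delta_j=n$ for
even $j$ as well. With that choice Lemma~\ref{law} gives $m_2=b_1^2+a_1\to2$ in
probability, whereas $m_2(\rho)=1$. The printed conclusion therefore requires the
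factor $2$ in Theorem~\ref{thmline}.

The printed parameters are covered by the same proof after the dilation
$x\mapsto x/\sqrt2$. It replaces $m_i$ by $2^{-i/2}m_i$, and the coordinates by
$b_i/\sqrt2\sim\N(0,\frac1{4n})$ and $a_i/2\sim\Gam(\gamma_i+2n-2i,2n)$. For
$\delta_1=\cdots=\delta_k=n$, identity (\ref{line}) thus gives
\[
\sqrt{2n}\,D^{-1}\Bigl(\bigl(2^{-i/2}m_i^{(n)}\bigr)_{i=1}^k-\bm_k(\rho)\Bigr)
\weak\N_k\bigl(0,\operatorname{diag}(\tfrac12,1,\tfrac12,1,\ldots)\bigr).
\]
\end{rem}

\begin{rem}
Identities (\ref{line}) and (\ref{half}) are deterministic. For any distribution
on the interior of the moment space and any $\tau_n\to\infty$, a weak limit of
$\tau_n\eps$ is therefore also the weak limit of
$\tau_nD^{-1}(\bm_k^{(n)}-\bm_k(\rho))$, and likewise on the half line. Neither
independence nor normality is needed for this step. Moreover, Parseval's identity
applied to (\ref{binom}) gives the limiting covariances at once:
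\[
(DD^T)_{i,j}=m_{i+j}(\rho)-m_i(\rho)m_j(\rho),\qquad
(CC^T)_{i,j}=m_{i+j}(\eta)-m_i(\eta)m_j(\eta).
\]
Nagel (2013) proved these two formulas by decomposing lattice paths.
\end{rem}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{2pt}}

\item Chang, F.-C., Kemperman, J. H. B. and Studden, W. J. (1993). A normal limit
theorem for moment sequences. \emph{Ann. Probab.} \textbf{21} 1295--1309.

\item Chihara, T. S. (1978). \emph{An Introduction to Orthogonal Polynomials}.
Gordon and Breach, New York.

\item Dette, H. and Nagel, J. (2012). Distributions on unbounded moment spaces
and random moment sequences. \emph{Ann. Probab.} \textbf{40} 2690--2704.
arXiv:1007.3369.

\item Dette, H., Tomecki, D. and Venker, M. (2018). Universality in random moment
problems. \emph{Electron. J. Probab.} \textbf{23}. arXiv:1709.02266.

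\item Fischer, H.-J. (1996). On the condition of orthogonal polynomials via
modified moments. \emph{Z. Anal. Anwend.} \textbf{15} 223--244.

\item Gautschi, W. (2004). \emph{Orthogonal Polynomials: Computation and
Approximation}. Oxford Univ. Press, Oxford.

\item Nagel, J. (2013). Moderate deviations for spectral measures of random
matrix ensembles. arXiv:1308.5516.

\item Skibinsky, M. (1968). Extreme $n$th moments for distributions on $[0,1]$
and the inverse of a moment space map. \emph{J. Appl. Probab.} \textbf{5}
693--701.

\item Trinh, K. D. (2016). On spectral measures of random Jacobi matrices.
arXiv:1601.01146.

\end{list}

\end{document}
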